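# Logarithmic corrections from sharp corners with angle $2\pi$: all orders in the XX chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stéphan and Dubail predicted that the tip of a slit adds a term $L^{-1}\log L$ to the free energy of a critical system, and asked for the structure of the higher logarithmic corrections. We answer this question for the XX chain, at any filling and aspect ratio, and for an open set of microscopic realizations of the slit. We prove that the logarithmic bipartite fidelity is linear in $\log L$ to all orders. The full coefficient of $\log L$ is given in closed form in terms of the reflection phases of the two faces of the slit. For the plain cut it is a rational function of the lengths. In the imaginary time Loschmidt echo, which has two tips, all powers $(L^{-1}\log L)^m$ occur. We prove that they add up to a displacement of each tip proportional to $\log L$. The proofs use a matrix Riemann–Hilbert problem, solved near the Fermi point with the conformal map of the slit strip.

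## 1. Introduction

### 1.1 Corner free energies and the bipartite fidelity

A corner in the boundary of a two-dimensional critical system contributes a universal multiple of $\log L$ to the free energy [1]. Corners with angle $2\pi$ arise in quantum chains. Cut a chain of length $L$ into two parts $A$ and $B$, and compare the ground states before and after the cut. The logarithmic bipartite fidelity (LBF) [2],
$$\mathcal F=-\log|\langle A\cup B|A\otimes B\rangle|^2 ,$$
is a free energy on a strip with a semi-infinite slit, the "pants" geometry.

Stéphan and Dubail [3] perturbed the conformal field theory (CFT) by the stress-tensor along the boundary. At first order they found a correction $L^{-1}\log L$, equal to a geometric factor times a single non-universal length, the extrapolation length $\xi$. For the XX chain cut exactly in the middle, they computed $\mathcal F$ on the lattice and found a whole series of terms $L^{-m}\log L$. They left the structure of the higher logarithms as an open question.

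The first correction was later studied in the emptiness formation probability [4] and in periodic geometries [6]. The leading terms of $\mathcal F$ are known at every aspect ratio for critical dense polymers [5], for special twists of the XX ring [6], and for the XXZ chain at $\Delta=-1/2$ [7]. These lattice results start from exact finite-size formulas. The Ising slit-strip has also been studied by discrete complex analysis [8]. To our knowledge, no formula is known for the higher logarithms at general aspect ratio, or for their dependence on the microscopic boundary.

Here we determine these terms without a closed finite-size formula. The simplest instance is the XX chain at filling $\rho$, with one bond removed:
$$\mathcal F\sim\left[\frac18+h_\rho+\Big(\frac1{24}-h_\rho\Big)\Big(\frac1{L_A+1}+\frac1{L_B+1}-\frac1{L+1}\Big)\right]\log L+\sum_{m\ge0}\frac{\tilde\mu_m(L_A/L)}{L^m}, \tag{1}$$
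where $h_\rho=\frac12(\rho-\frac12)^2$. The bracket contains every logarithm of the expansion.

### 1.2 Why go beyond $O(L^{-1}\log L)$?

Second order perturbation theory suggests a term $L^{-2}\log^2L$, yet (1) has none. The following heuristic picture explains this; it is not used in the proofs.

The two legs of the pants have a total effective width that exceeds the width of the trunk by $\xi$. Seen from a distance $L$, this mismatch shortens the slit by $(\xi/2\pi)\log L$. In the pants geometry the free energy is a linear function of the position of the tip, so only one power of $\log L$ appears. With two tips the dependence is nonlinear, and all powers should appear.

Theorems 1 and 2 establish both statements on the lattice. They also show what replaces $\xi$ at higher orders: the whole reflection phase, of which $\xi$ is the first derivative.

### 1.3 Organization of the manuscript

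Section 2 defines the model and states the main theorem. Section 3 applies it to explicit cuts, and Section 4 treats the Loschmidt echo. We conclude in Section 5. The proofs are in four appendices.

Riemann–Hilbert problems have been used for Fermi edge singularities in [9]. We rely on Widom's differential identity [10, 11] and the Deift–Zhou method [12]. The idea of a local solution whose exponent depends on the spectral parameter comes from the generalized sine kernel [13].

## 2. Reflection phases, the extrapolation length, and the corner free energy

### 2.1 The extrapolation length as the derivative of a phase

The part $A$ consists of the sites $j=-L_A+1,\dots,0$, and $B$ of the sites $j=1,\dots,L_B$. We write $C=A\cup B$ and
$$y=j-\tfrac12,\qquad \ell_{A,B}=L_{A,B}+\tfrac12,\qquad \Lambda=\ell_A+\ell_B=L+1,\qquad x=\ell_A/\Lambda .$$
After a Jordan–Wigner transformation, the XX chain has the one-particle Hamiltonian $H_{jj'}=-\delta_{|j-j'|,1}$.

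A *cut* is a matrix $H'=H+V$, where $V$ is a fixed real symmetric tridiagonal matrix supported on finitely many sites. We require that $H'_{01}=0$ and that all other nearest-neighbour couplings of $H'$ be non-zero. Fields and couplings near the cut are otherwise free.

Fix $k_F\in(0,\pi)$, and set $E_F=-2\cos k_F$ and $v_F=2\sin k_F$. The states $|A\cup B\rangle$ and $|A\otimes B\rangle$ are obtained by filling the levels of $H$ and $H'$ below $E_F$.

On each half-line, the equation $H'\psi=-2\cos k\,\psi$ has a unique solution up to normalization. Away from the cut it is proportional to $\sin(k|y|+\eta_\Omega(k))$, with $\Omega=A,B$. The reflection phase $\eta_\Omega$ is real analytic and is defined modulo $\pi$. We set
$$\beta(k)=\frac{\eta_A(k)+\eta_B(k)}{\pi}-\frac12,\qquad \xi_\Omega=\eta_\Omega'(k_F),\qquad \xi=\xi_A+\xi_B=\pi\beta'(k_F).$$
The length $\xi_\Omega$ is the Wigner delay [14] of one face of the slit, expressed as a distance. Their sum $\xi$ will turn out to be the extrapolation length of [3].

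The levels inside the band solve $\sin\phi_\Omega(k)=0$, where
$$\phi_A=k\ell_A+\eta_A(k),\qquad \phi_B=k\ell_B+\eta_B(k),\qquad \phi_C=k\Lambda .$$
Define $\alpha_\Omega\in[-\frac12,\frac12)$ by $\phi_\Omega(k_F)/\pi\in\alpha_\Omega+\frac12+\mathbb Z$. In CFT, $h_\Omega=\alpha_\Omega^2/2$ is the dimension of the boundary changing operator at the end of the strip $\Omega$.

### 2.2 Regular cuts

Let $G_\infty(z)$ be the resolvent $(H-z)^{-1}$ of the infinite uniform chain, restricted to a finite set of sites that contains the support of $V$. We call the cut *regular* at $k_F$ if

- (i) $\sin(\eta_A+\eta_B)\neq0$ at $k_F$;
- (ii) the Wiener–Hopf operator with symbol $1+VG_\infty(E_F+i\omega)$, $\omega\in\mathbb R$, is invertible on $L^2(\mathbb R_+)$.

These conditions involve neither $L_A$ nor $L_B$. They are stable under small local changes of the couplings, because the symbol is bounded and affine in $V$. In Section 3.2 we verify them, at every filling, for the plain cut and for all boundary fields of modulus less than one.

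By (i), we can choose the branches of the phases so that $|\beta(k_F)|<\frac12$. The relation
$$\alpha_A+\alpha_B-\alpha_C=\beta(k_F) \tag{2}$$
always holds modulo one. We assume that it holds exactly. The proof will show that the two states then have the same particle number.

### 2.3 Logarithmic corrections to all orders

**Theorem 1.** *Fix a regular cut and $\epsilon>0$. Let $L\to\infty$ with $\epsilon\le x\le1-\epsilon$, $|\alpha_\Omega|\le\frac12-\epsilon$, and (2). Then, for every $M\ge1$ and uniformly in these parameters,*
$$\mathcal F=\gamma\,\log\Lambda+\sum_{j=0}^{M-1}\mu_j(x,\alpha_A,\alpha_B)\,\Lambda^{-j/2}+O(\Lambda^{-M/2}), \tag{3}$$
*where the $\mu_j$ are smooth in $x$, and*
$$\gamma=\frac18+\frac{\beta(k_F)^2}{2}+Q_A+Q_B-Q_C, \tag{4}$$
$$Q_\Omega=\frac1\pi\,\mathrm{Re}\int_0^{\delta}\beta'(k_F+i\kappa)\,\log\!\big(1-e^{2i\phi_\Omega(k_F+i\kappa)}\big)\,d\kappa . \tag{5}$$
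*Here $\delta>0$ is any small fixed number. In terms of the Bernoulli polynomials $B_p$,*
$$Q_\Omega\sim-\sum_{p\ge2}\frac{B_p(\frac12-\alpha_\Omega)}{p!}\left(\frac{\pi}{\phi_\Omega'(k)}\frac{d}{dk}\right)^{p-1}\!\beta\,\Bigg|_{k=k_F}. \tag{6}$$
*If the cut is mirror symmetric, then $\mu_j=0$ for odd $j$.*

The first two terms of (4) form the Cardy–Peschel coefficient. With the effective widths $\tilde\ell_\Omega=\phi'_\Omega(k_F)$ and with $\xi'=\eta_A''(k_F)+\eta_B''(k_F)$, the series (6) starts as
$$Q_\Omega=\frac{\xi}{\tilde\ell_\Omega}\Big(\frac1{24}-h_\Omega\Big)+\frac{\pi\xi'}{\tilde\ell_\Omega^{\,2}}\Big(\frac{\alpha_\Omega^3}{6}-\frac{\alpha_\Omega}{24}\Big)+O(L^{-3}).$$
The coefficient of $L^{-1}\log L$ is therefore
$$\xi\left[\frac{\frac1{24}-h_A}{x}+\frac{\frac1{24}-h_B}{1-x}-\Big(\frac1{24}-h_C\Big)\right].$$
This proves the prediction of [3] for all regular cuts, including its dependence on a single length.

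The next coefficient depends on $\xi_A$, $\xi_B$ and $\xi'$. In general, the coefficient of $L^{-m}\log L$ sees the cut only through the reflection phases and their first $m$ derivatives at $k_F$. No term $L^{-m}\log^2L$ ever appears.

## 3. Application to the bipartite fidelity

### 3.1 Shape dependence for the plain cut

If the bond is simply removed, then $\eta_A=\eta_B=k/2$ and $\xi=1$. Both $\beta$ and the $\phi_\Omega$ are linear in $k$, so (6) stops after its first term.

Take $k_F=\pi\rho$, with $\rho L_A$ and $\rho L_B$ integers. Then $\alpha_A=\alpha_B=\alpha_C=\beta(k_F)=\rho-\frac12$. Expanding $x$ and $\log\Lambda$ at fixed $x_0=L_A/L$ turns (3) into (1). For $m\geq1$, the coefficient of $L^{-m}\log L$ is
$$\gamma_m=(-1)^{m+1}\Big(\frac1{24}-h_\rho\Big)\Big(\frac1{x_0^m}+\frac1{(1-x_0)^m}-1\Big).$$
At $x_0=1/2$ the last factor equals $2^{m+1}-1$. This is the sequence obtained in [3] from a product formula, and it provides an independent check of Theorem 1 at every order.

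### 3.2 The effect of boundary fields

Now remove the bond and add potentials $v_A,v_B\in(-1,1)$ on the sites $0$ and $1$. The solution in $B$ is $\sin kj+v_B\sin k(j-1)$, and similarly in $A$. Hence
$$\eta_\Omega=\frac k2+\arg(1+v_\Omega e^{-ik}),\qquad \xi_\Omega=\frac{1-v_\Omega^2}{2(1+2v_\Omega\cos k_F+v_\Omega^2)} .$$
The phases are no longer linear, and the higher terms of (6) come into play.

All these cuts are regular. Each $\eta_\Omega$ increases from $0$ to $\pi/2$ on $(0,\pi)$, which gives (i).

For (ii), write $V=\sigma_1+v$ with $v=\mathrm{diag}(v_A,v_B)$. On the two sites, $G_\infty=\lambda(1-\lambda\sigma_1)^{-1}$, where $z=-\lambda-1/\lambda$ and $|\lambda|\le1$. Then
$$1+VG_\infty=\tfrac12(1+v\sigma_1)\left[\frac{1-v\sigma_1}{1+v\sigma_1}+\frac{1+\lambda\sigma_1}{1-\lambda\sigma_1}\right].$$
The prefactor is constant and invertible. Since $\|v\sigma_1\|<1$ and $|\lambda|\leq1$, the bracket has a uniformly positive Hermitian part. So does its Wiener–Hopf operator, which is therefore invertible.

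## 4. Imaginary time evolution following a local quench

Let $\hat H$ be the many-body Hamiltonian of the uncut chain, and $E_0$ the energy of $|A\cup B\rangle$. The amplitude
$$\mathcal Z(\tau)=\langle A\otimes B|e^{-\tau(\hat H-E_0)}|A\otimes B\rangle$$
is a partition function with two slits whose tips are a distance $\tau$ apart [15].

**Theorem 2.** *Under the assumptions of Theorem 1, let $\bar\tau=\pi v_F\tau/\Lambda$ stay in a compact subset of $(0,\infty)$. There is a complete asymptotic expansion*
$$-\log\mathcal Z(\tau)\sim\mathcal F+\sum_{j,m\ge0}\mathcal D_{jm}(\bar\tau)\,\Lambda^{-j/2}\Big(\frac{\log\Lambda}{\Lambda}\Big)^m .$$
*Its leading logarithms, the terms with $j=0$, form the Taylor series of*
$$\mathcal D\Big(\bar\tau+\xi\,\frac{\log\Lambda}{\Lambda}\Big). \tag{7}$$
*The function $\mathcal D$ depends only on $x$ and the $\alpha_\Omega$, and it is not a polynomial. Thus every power $(\Lambda^{-1}\log\Lambda)^m$ occurs when $\xi\ne0$.*

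The distance $v_F\tau$ between the tips is effectively increased by $(\xi/\pi)\log L$, as anticipated in Section 1.2.

As an illustration, take the half-filled chain cut in the middle, and insert the CFT expression $\mathcal D=\frac18\log(1-e^{-2\bar\tau})$ from [15]. Equations (4) and (7) then give the following logarithmic corrections to $-2\log\mathcal Z$:
$$\frac{\xi}{4}\coth\bar\tau\;\frac{\log L}{L}-\frac{\xi^2}{8\sinh^2\bar\tau}\,\frac{\log^2L}{L^2}+\cdots$$
The first term was found in [3], and the second is new.

## 5. Conclusion

For regular cuts of the XX chain, all logarithms generated by the tip of the slit come from one scalar factor, $\Lambda^{\beta(k)/2}$, in the solution of a Riemann–Hilbert problem. This factor gives the closed formula (4) for the fidelity and the shift (7) for the Loschmidt echo.

Several questions remain. We have not evaluated the non-logarithmic coefficients $\mu_j$, and we have not treated cuts that fail to be regular. Real time evolution is outside the scope of Theorem 2, although a formal continuation of (7) suggests a term $L^{-2}\log^2L$ there. Finally, we conjecture that the displacement of the tip resums the leading logarithms in interacting models too. Our proofs apply only to free fermions.

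## Appendix A. The fidelity as a Widom constant

### A.1 A determinant identity

Let $\iota:\mathbb R^n\to\mathbb R^L$ be an isometry onto the range of $V$. From now on we write $H'-H=\iota V\iota^T$, where $V$ is an invertible $n\times n$ matrix. Define the symmetric symbol
$$J(z)=V^{-1}+\iota^T(H-z)^{-1}\iota .$$
Let $\mathcal C$ be the line $\mathrm{Re}\,z=E_F$, oriented upwards. Let $\Pi$ project $L^2(\mathcal C)$ onto the Hardy space of the right half-plane. The Widom constant is $\mathcal E[J]=\det(\Pi J\Pi J^{-1}\Pi)$.

**Lemma 1.** *Let $P,P'$ be the spectral projectors of $H,H'$ below $E_F$. Then $\mathcal E[J]=\det(PP'P|_{\mathrm{ran}P})$. If $\det J$ has no winding on $\mathcal C$, then $P$ and $P'$ have equal rank and $\mathcal E[J]=e^{-\mathcal F}$.*

*Proof.* We may replace $J$ by $\hat J=VJ$, whose inverse is $1-V\iota^T(H'-z)^{-1}\iota$. Let $P_e,P'_e$ be the eigenprojectors. For $f$ in the Hardy space, put $\mathcal Of=\sum_{e>E_F}P'_e\iota f(e)$. Taking principal parts gives
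$$(1-\Pi)\hat J^{-1}f=-V\iota^T(H'-z)^{-1}\mathcal Of .$$
We multiply by $\hat J$, take principal parts on the left of $\mathcal C$, and use $P_e(H'-H)=P_e(H'-e)$. The result is
$$\Pi\hat J(1-\Pi)\hat J^{-1}f=\mathcal B\mathcal Of,\qquad \mathcal B\psi=-V\iota^T(H-z)^{-1}P\psi .$$
The identity $P'_e(H'-H)=P_e'(e-H)$ gives $\mathcal O\mathcal B=(1-P')P$. Therefore $\mathcal E=\det(1-(1-P')P)$, which is the first claim.

Since $\det\hat J=\det(H'-z)/\det(H-z)$, its winding number is the difference of the ranks, up to sign. For equal ranks, $\det(PP'P|_{\mathrm{ran}P})$ is the squared overlap of the two Slater determinants. ∎

Suppose that $\Phi_+J=\Phi_-$ on $\mathcal C$, where $\Phi_+$ and $\Phi_-$ are analytic and invertible in the right and left half-planes, up to infinity. Then $\det J$ has no winding, $\mathcal E\ne0$, and $J=\Phi_+^{-1}\Phi_-=\Phi_-^T\Phi_+^{-T}$.

For these two factorizations, Widom's formula ([10]; [11], Section 2.1) reads
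$$\partial\log\mathcal E=\frac1{2\pi i}\int_{\mathcal C}\mathrm{tr}\left[\partial J\,J^{-1}\,\Phi_+^{-1}d\Phi_++J^{-1}\partial J\;\Phi_-^{-1}d\Phi_-\right]. \tag{A.1}$$
Here $\partial$ is the derivative with respect to any parameter. The formula is stated in [11] for analytic symbols on a circle. It is Möbius invariant, and it extends to $C^2$ symbols by approximation.

### A.2 The symbol

Write $z=-2\cos k$ with $0<\mathrm{Re}\,k<\pi$. Let $G_0$ be the kernel $-\sin(k|y-y'|)/(2\sin k)$, and let $\Xi$ be the matrix with the two columns $\cos ky$ and $\sin ky$.

Every solution of $(H-z)\psi=\iota f$ has the form $\psi=G_0\iota f+\Xi c$ with $c\in\mathbb C^2$. Put $q=\Xi^T\iota f/(2\sin k)$. To the right and to the left of the source, $\psi$ equals respectively
$$(c_1+q_2)\cos ky+(c_2-q_1)\sin ky,\qquad (c_1-q_2)\cos k|y|-(c_2+q_1)\sin k|y| .$$
These vanish at $ky=b$ and at $k|y|=a$ exactly when $Xc=Yq$, where
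$$X(a,b)=\begin{pmatrix}\cos b&\sin b\\ \cos a&-\sin a\end{pmatrix},\qquad Y(a,b)=\begin{pmatrix}\sin b&-\cos b\\ \sin a&\cos a\end{pmatrix}.$$
Their determinants are $-\sin(a+b)$ and $\sin(a+b)$, and
$$\mathcal M(a,b)=X^{-1}Y=\frac1{\sin(a+b)}\begin{pmatrix}2\sin a\sin b&\sin(b-a)\\ \sin(b-a)&-2\cos a\cos b\end{pmatrix}.$$
From now on $G_0$ and $\Xi$ stand for $\iota^TG_0\iota$ and $\iota^T\Xi$. With $J_0=V^{-1}+G_0$, we have shown that
$$J=J_0+\frac{\Xi\,\mathcal M(a,b)\,\Xi^T}{2\sin k},\qquad a=k\ell_A,\quad b=k\ell_B . \tag{A.2}$$

The matrix $\mathcal M$ is $\pi$-periodic in $a$ and in $b$. Set $s=\Lambda(k-k_F)/\pi$. We may then take
$$a=\pi(xs+\alpha_A+\tfrac12)-\eta_A(k_F),\qquad b=\pi((1-x)s+\alpha_B+\tfrac12)-\eta_B(k_F).$$
With this choice, (A.2) defines $J$ for all real $\Lambda$ and $x$, at fixed $\alpha_\Omega$.

As $s\to\pm i\infty$, the matrix $\mathcal M$ tends exponentially fast to $\pm i$. Replacing $\mathcal M$ by this limit gives the symbol $J_\infty=V^{-1}+\iota^TG_\infty\iota$ of the infinite chain. On $\mathcal C$, at a fixed distance from $E_F$,
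$$J-J_\infty=O(e^{-c\Lambda|\mathrm{Im}\,k|}) \tag{A.3}$$
for some $c>0$, and likewise for derivatives. Since $|\mathrm{Im}\,k|\sim\log|z|$, the symbol is $C^2$ at infinity for large $\Lambda$.

### A.3 Reduction to two channels

Let $X_\eta$ and $\mathcal M_\eta$ be the values of $X$ and $\mathcal M$ at $(-\eta_A(k),-\eta_B(k))$. By (i), they are invertible near $k_F$.

Solutions of $(H'-z)\psi=0$ on $\mathbb Z$ correspond to pairs $(f,c)$ with $J_0f=-\Xi c$. By the definition of the phases, they satisfy $c=\mathcal M_\eta q$.

If $J_0f=0$, then $c=q=0$, so $\psi$ vanishes far from the cut. The three-term recursion then gives $\psi=0$ and $f=0$. Hence $J_0$ is invertible near $E_F$. Moreover, $K=\Xi^TJ_0^{-1}\Xi$ satisfies $K^{-1}=-\mathcal M_\eta/(2\sin k)$.

Choose an analytic basis $B_0$ of $\ker\Xi^T$, and let $B=(J_0^{-1}\Xi K^{-1},B_0)$. Then $\Xi^TB=(1,0)$, so $B$ is invertible, and
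$$B^TJB=\frac{\mathcal M-\mathcal M_\eta}{2\sin k}\oplus B_0^TJ_0B_0 .$$
The last block is invertible because $B^TJ_0B=K^{-1}\oplus B_0^TJ_0B_0$ is.

Define $u_A,u_B,u_C$ by
$$\pi(u_A+\tfrac12)=a+\eta_A(k),\qquad \pi(u_B+\tfrac12)=b+\eta_B(k),\qquad u_C=s+\alpha_C .$$
By (2), $u_A+u_B-u_C=\beta(k)$. Since $\mathcal M$ is symmetric, $\mathcal M=Y^TX^{-T}$. Multiplying out then gives $\mathcal M-\mathcal M_\eta=2X_\eta^{-1}\mathcal J$, with
$$\mathcal J=\begin{pmatrix}\cos\pi u_B&0\\0&\cos\pi u_A\end{pmatrix}X(a,b)^{-T},\qquad \det\mathcal J=-\frac{\cos\pi u_A\cos\pi u_B}{\cos\pi u_C}. \tag{A.4}$$
Near $E_F$ we therefore have the exact relation
$$J=C_1(\mathcal J\oplus1)\,C_2, \tag{A.5}$$
$$C_1=B^{-T}(X_\eta^{-1}\oplus1),\qquad C_2=\big((\sin k)^{-1}\oplus B_0^TJ_0B_0\big)B^{-1}.$$
The matrices $C_1$ and $C_2$ are analytic, invertible, and independent of $\Lambda$ and $x$.

## Appendix B. An exact solution in the pants geometry

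In this appendix, $\mathcal J(s;k)$ is a function of $s$ alone. The variable $k$ enters only through $\eta_A(k)$ and $\eta_B(k)$, and it is frozen at a complex value close to $k_F$. We write $\mathcal J_\uparrow$ and $\mathcal J_\downarrow$ for the limits of $\mathcal J$ at $s\to\pm i\infty$, and we put
$$\Theta=\frac\beta2-\frac{\sigma_3}4 .$$

**Lemma 2.** *There are $2\times2$ matrices $U_\pm(s;k)$, analytic in $k$ and smooth in $x$, with the following properties.*

1. *$U_+\mathcal J=U_-$, and $U_\pm$ is analytic and invertible in the sector $|\arg(\pm s)|\le3\pi/4$, origin included.*
2. *In these sectors $U_\pm W_\pm^{-1}\sim S(s)=1+\sum_{m\ge1}S_ms^{-m}$, with the same series for both signs. Here $W_+=s^\Theta\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, and $W_-$ is $(-s)^\Theta$ times an invertible matrix independent of $s$ and $x$.*
3. *$W_+\mathcal J_\uparrow=W_-$ for $\mathrm{Im}\,s>0$, and $W_+\mathcal J_\downarrow=W_-$ for $\mathrm{Im}\,s<0$.*

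*Proof.* The function
$$w(t)=-x\log\frac tx-(1-x)\log\frac{1-t}{1-x}$$
maps the upper half-plane onto the pants, and sends $t=x$ to the tip. For $j=0,1$, consider the forms
$$\omega_j=\Big(\frac tx\Big)^{u_A-\frac12}\Big(\frac{1-t}{1-x}\Big)^{u_B-\frac12}(t-x)^{-\beta-\frac12-j}\,dt ,$$
with principal branches. They depend on $s$ only through the factor $e^{-sw(t)}$.

We define four column vectors, with components $j=0,1$:

- $I_B$ is the integral of $\omega_j$ over $(x,1)$.
- $I_A$ is the integral over $(0,x)$, with $(t-x)^{-\beta-1/2}$ replaced by $|t-x|^{-\beta-1/2}$.
- $I_\uparrow$ and $I_\downarrow$ are the integrals from $x$ to $\infty$ along the curves where $w\le0$, in the upper and lower half-planes.

The divergence at $t=x$ for $j=1$ is treated by analytic continuation in the exponent of $t-x$. The vectors $I_A,I_B$ are analytic for $\mathrm{Re}\,u_A,\mathrm{Re}\,u_B>-\frac12$. The vectors $I_\uparrow,I_\downarrow$ are analytic for $\mathrm{Re}\,u_C<\frac12$. These two regions overlap in a strip around the imaginary $s$ axis.

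*The jump.* Push the contours of $I_\uparrow$ and $I_\downarrow$ onto $(x,\infty)$, and eliminate the integral over $(1,\infty)$. Then push them onto $(-\infty,x)$, and eliminate the integral over $(-\infty,0)$. This gives
$$e^{i\pi u_B}I_\uparrow+e^{-i\pi u_B}I_\downarrow=2\cos(\pi u_B)\,I_B,$$
$$e^{-i\pi(u_A-\beta)}I_\uparrow-e^{i\pi(u_A-\beta)}I_\downarrow=2i\cos(\pi u_A)\,I_A .$$
Set
$$\tilde U_+=(I_B,I_A),\qquad \tilde U_-=(I_\uparrow,I_\downarrow)\,O,\qquad O=\frac1{2i}\begin{pmatrix}e^{i\eta_B}&ie^{i\eta_B}\\-e^{-i\eta_B}&ie^{-i\eta_B}\end{pmatrix}.$$
We have $b+\eta_B=\pi(u_B+\frac12)$ and $a-\eta_B=\pi(u_A-\beta)$. The two relations thus say that $\tilde U_-X^T=\tilde U_+\,\mathrm{diag}(\cos\pi u_B,\cos\pi u_A)$. This is $\tilde U_+\mathcal J=\tilde U_-$.

*Behaviour at infinity.* Near the tip, write $w=r^2$ with $r$ increasing in $t$. Then
$$\omega_j=e^{-sr^2}r^{-\beta-\frac12-j}\sum_{m\ge0}f_{jm}r^m\,dr,\qquad f_{j0}\ne0 .$$
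In the variable $|w|$, each integral is the Laplace transform of a function that is smooth on $(0,\infty)$ and decays exponentially with all its derivatives. Watson's lemma, in Erdélyi's form [16], therefore holds in the closed half-planes $\pm\mathrm{Re}\,s\ge0$. With $\nu_l=(2l+1-2\beta)/4$, it gives
$$I_B^{(j)}\sim\frac12\sum_{m\ge0}f_{jm}\,\Gamma(\nu_{m-j})\,s^{-\nu_{m-j}} .$$
For $I_A$, each term gains a factor $(-1)^{m-j}$. For $I_\uparrow$ and $I_\downarrow$, each $s^{-\nu}$ becomes $e^{\pm i\pi\nu}(-s)^{-\nu}$.

Group the terms by the parity of $m-j$, and note that $\Theta=\mathrm{diag}(-\nu_0,-\nu_{-1})$. We obtain $\tilde U_\pm\sim\tilde S(s)W_\pm$, where $\tilde S$ is a single power series in $1/s$ and
$$W_-=(-s)^\Theta\begin{pmatrix}e^{i\pi\nu_0}&e^{-i\pi\nu_0}\\e^{i\pi\nu_{-1}}&e^{-i\pi\nu_{-1}}\end{pmatrix}O .$$
The middle matrix has determinant $2i$. The constant term $\tilde S_0$ is lower triangular, with diagonal entries $\frac12f_{j0}\Gamma(\nu_{-j})$. They are finite and non-zero because $|\mathrm{Re}\,\beta|<\frac12$. We set $U_\pm=\tilde S_0^{-1}\tilde U_\pm$.

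*Invertibility.* The following determinant evaluation is of a known type [17]. Let $g(s)=x^{-xs}(1-x)^{-(1-x)s}$ and
$$g_+=g\,\frac{\Gamma(\frac12+u_A)\Gamma(\frac12+u_B)}{\Gamma(\frac12+u_C)},\qquad g_-=g\,\frac{\Gamma(\frac12-u_C)}{\Gamma(\frac12-u_A)\Gamma(\frac12-u_B)} .$$
By (A.4), $\det\mathcal J=-\pi g_-/g_+$. By Stirling's formula, $g_\pm$ behaves as a non-zero multiple of $(\pm s)^\beta$. Hence $\det U_+/g_+$ extends to an entire function with a non-zero limit at infinity. It is a non-zero constant, so $U_\pm$ is invertible in its half-plane.

*The larger sectors.* On the imaginary axis, the relation $U_+\mathcal J=U_-$ and the common series show that $W_+\mathcal J_{\uparrow,\downarrow}W_-^{-1}-1$ decays faster than any power. Its entries are sums of pure powers of $s$, so it vanishes. This is property 3.

The zeros and poles of $\mathcal J$ lie close to the real axis and away from the origin. The relation $U_+\mathcal J=U_-$ therefore extends properties 1 and 2 to the stated sectors. ∎

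## Appendix C. Extracting the asymptotic expansion

All estimates below are uniform on the parameter set of Theorem 1.

### C.1 The infinite chain

The symbol in (ii) is block triangular with respect to the range and the kernel of $V$. Condition (ii) thus says that $\Pi J_\infty\Pi$ is invertible.

A bounded symbol with an invertible Wiener–Hopf operator has a canonical factorization whose factors and their inverses are locally in the Hardy class $H^2$ [18]. Using $J_\infty^T=J_\infty$, we write it as $\Psi_+J_\infty=\Psi_-$. The factors continue analytically through every point of $\mathcal C\cup\{\infty\}$ except $E_F$. We normalize $\Psi_+(\infty)=1$.

Let $\mathbb D$ be a small disc centred at $E_F$, and let $\zeta=(k-k_F)/\pi$. From now on the parameters in Lemma 2 are evaluated at the running value of $k$. Define
$$N=\Psi_+C_1\big(W_+(\zeta)^{-1}\oplus1\big),\qquad N=\Psi_-C_2^{-1}\big(W_-(\zeta)^{-1}\oplus1\big)$$
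in the right and left halves of $\mathbb D$ respectively.

By (A.5) and property 3, $N$ has no jump. The eigenvalues of $\Theta$ have modulus less than $\frac12$, so $N$ and $N^{-1}$ are locally in $H^p$ for some $p>1$. Both are therefore analytic in $\mathbb D$.

### C.2 The finite chain

In the two halves of $\mathbb D$, set
$$\Phi^{\rm loc}_+=N\big(\Lambda^{-\Theta}U_+(\Lambda\zeta;k)\oplus1\big)C_1^{-1},\qquad \Phi^{\rm loc}_-=N\big(\Lambda^{-\Theta}U_-(\Lambda\zeta;k)\oplus1\big)C_2 .$$
These matrices are analytic and invertible there, and they satisfy $\Phi^{\rm loc}_+J=\Phi^{\rm loc}_-$ exactly. We look for $\Phi_\pm=R\,\Phi^{\rm loc}_\pm$ inside $\mathbb D$, and $\Phi_\pm=R\,\Psi_\pm$ outside.

On $\mathcal C\setminus\mathbb D$, the jump of $R$ is exponentially close to $1$ by (A.3). On $\partial\mathbb D$ it is
$$\Phi^{\rm loc}_\pm\Psi_\pm^{-1}\sim N\big(\Lambda^{\sigma_3/4}S(\Lambda\zeta)\Lambda^{-\sigma_3/4}\oplus1\big)N^{-1}. \tag{C.1}$$
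The scalar factor $\Lambda^{\beta(k)/2}$ has cancelled in (C.1). This jump is therefore $1+O(\Lambda^{-1/2})$, and it has a complete expansion in powers of $\Lambda^{-1/2}$, free of logarithms.

By the small-norm theorem ([12], Section 7), $R$ exists for large $\Lambda$ and is given by a Neumann series. It has a uniform expansion
$$R\sim1+\sum_{j\ge1}R_j(z)\,\Lambda^{-j/2}.$$
All jumps are analytic near their contours, so the expansion may be differentiated in $z$.

The factorization of $J$ thus exists. At lattice values of the parameters, Lemma 1 shows that the particle numbers agree and that $\mathcal F=-\log\mathcal E[J]$.

### C.3 The differential identity

Take $\partial=\Lambda\partial_\Lambda$ in (A.1), at fixed $z$, $x$ and $\alpha_\Omega$. By (A.3), the part of $\mathcal C$ at a fixed distance from $E_F$ contributes an exponentially small amount. Near $E_F$, we move the contour to the imaginary $s$ axis. There $\partial\mathcal J=s\,\partial_s\mathcal J$ decays exponentially in $|s|$.

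Let $\mathcal N=RN$. A prime denotes $d/dk$, and $[\,\cdot\,]_2$ denotes the upper left $2\times2$ block. We substitute the local form of $\Phi_\pm$ and use $U_-=U_+\mathcal J$. The integrand of (A.1) becomes $(T_1+T_2+T_3+T_4)\,dk$, where
$$\begin{aligned}
T_1&=-\beta'(k)\,\log\Lambda\;\partial\log\det\mathcal J,\\
T_2&=\frac\Lambda\pi\,\mathrm{tr}\big[\partial\mathcal J\,\mathcal J^{-1}U_+^{-1}\partial_sU_++\mathcal J^{-1}\partial\mathcal J\,U_-^{-1}\partial_sU_-\big],\\
T_3&=2\,\mathrm{tr}\big[\Lambda^{-\sigma_3/4}[\mathcal N^{-1}\mathcal N']_2\,\Lambda^{\sigma_3/4}\,U_+\,\partial\mathcal J\,U_-^{-1}\big],\\
T_4&=\mathrm{tr}\big[\partial\mathcal J\,\mathcal J^{-1}(U_+^{-1}\partial_kU_+-[C_1^{-1}C_1']_2)+\mathcal J^{-1}\partial\mathcal J\,(U_-^{-1}\partial_kU_-+[C_2'C_2^{-1}]_2)\big].
\end{aligned}$$
Here $\partial_k$ acts at fixed $s$. The term $T_1$ comes from differentiating $\Lambda^{-\beta(k)/2}$, and it is the only one that contains a logarithm.

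*The logarithmic term.* Write $2\cos\pi u=e^{\mp i\pi u}(1+e^{\pm2\pi iu})$ for $\pm\mathrm{Im}\,s>0$. The combination $u_A+u_B-u_C$ does not depend on $\Lambda$, and $e^{2i\phi_\Omega}=-e^{2\pi iu_\Omega}$. Equation (A.4) then gives, up to exponentially small terms,
$$\frac1{2\pi i}\int T_1\,dk=-\log\Lambda\;\partial(Q_A+Q_B-Q_C).$$

*The other terms.* Put $k=k_F+\pi s/\Lambda$. Insert the expansion of $R$, and Taylor expand at fixed $s$ in the remaining dependence on $k$. The matrices $U_\pm^{\pm1}$ and their derivatives are polynomially bounded in $s$. The remainders are thus bounded by a power of $\Lambda^{-1}$ times $e^{-c|s|}$, and we may integrate term by term.

The term $T_2$ gives a series in $1/\Lambda$ starting at order one. The term $T_4$ gives such a series starting at order $1/\Lambda$. The term $T_3$ gives a series in $\Lambda^{-1/2}$ starting at order $\Lambda^{-1/2}$.

To find the term of order one, freeze $k=k_F$ and let $\mathcal L_\pm=U_\pm^{-1}\partial_sU_\pm$. Then $\mathcal L_-=\mathcal J^{-1}\mathcal L_+\mathcal J+\mathcal J^{-1}\partial_s\mathcal J$, so the trace in $T_2$ equals $s\,(\mathrm{tr}\,\mathcal L_-^2-\mathrm{tr}\,\mathcal L_+^2)$. Property 2 gives $\mathrm{tr}\,\mathcal L_\pm^2=\mathrm{tr}\,\Theta^2/s^2+O(s^{-3})$. Closing each contour in its half-plane of analyticity, we get
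$$\frac1{2\pi i}\int_{-i\infty}^{i\infty}s\,(\mathrm{tr}\,\mathcal L_-^2-\mathrm{tr}\,\mathcal L_+^2)\,ds=-\mathrm{tr}\,\Theta^2=-\frac18-\frac{\beta(k_F)^2}2 .$$
Altogether, with $Q=Q_A+Q_B-Q_C$,
$$-\Lambda\partial_\Lambda\log\mathcal E\sim\frac18+\frac{\beta(k_F)^2}2+\log\Lambda\;\Lambda\partial_\Lambda Q+\sum_{j\ge1}m_j\Lambda^{-j/2}, \tag{C.2}$$
where the $m_j$ are smooth in $x$.

### C.4 End of the proof of Theorem 1

To expand $Q_\Omega$, take $u_\Omega$ as integration variable in (5), and Taylor expand $d\beta/du_\Omega$ at $u_\Omega=\alpha_\Omega$. The Fourier series of the Bernoulli polynomials gives
$$\frac1\pi\,\mathrm{Re}\int_0^\infty(i\kappa)^m\log\big(1+e^{2\pi i\alpha-2\pi\kappa}\big)\,d\kappa=-\frac{B_{m+2}(\frac12-\alpha)}{(m+1)(m+2)},$$
and (6) follows. In particular, $Q$ is a power series in $1/\Lambda$ with no constant term.

We now integrate (C.2) in $\Lambda$ and take real parts. The logarithmic term gives $Q\log\Lambda-\int Q\,d\Lambda/\Lambda$, whose second part is again a power series. This proves (3) and (4), with $\mu_0$ the integration constant.

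The computation of Section C.3 also applies to $\partial=\partial_x$, since $\partial_x\mathcal J$ decays exponentially. It shows that $\partial_x\log\mathcal E$ converges uniformly to a smooth function of $x$. Hence $\mu_0$ is smooth in $x$ as well.

Finally, suppose that the cut is invariant under the reflection $\mathcal R:y\mapsto-y$. The normalized factorization is unique, so $\mathcal R$ commutes with $\Psi_\pm$. Choose $B_0$ so that $\mathcal RB_0=B_0\mathcal R_0$ with $\mathcal R_0$ a constant diagonal matrix. The identities
$$\mathcal R\Xi=\Xi\sigma_3,\qquad \sigma_1X_\eta=\pm X_\eta\sigma_3,\qquad W_+\sigma_1=\sigma_3W_+$$
give $\mathcal RN=N(\pm\sigma_3\oplus\mathcal R_0)$.

The formal substitution $\Lambda^{1/2}\to-\Lambda^{1/2}$ therefore conjugates (C.1), and hence the series for $R$, by $\mathcal R$. It thus conjugates $[\mathcal N^{-1}\mathcal N']_2$ by $\sigma_3$. The factors $\Lambda^{\mp\sigma_3/4}$ in $T_3$ undo this conjugation. So $T_3$ is even in $\Lambda^{1/2}$, and $\mu_j=0$ for odd $j$. ∎

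## Appendix D. Proof of Theorem 2

The overlap is non-zero, so $\mathrm{ran}\,P'$ is the graph of a linear map $T:\mathrm{ran}\,P\to\ker P$. Label the empty levels of $H$ by $p$ and the occupied ones by $q$, with energies $z_p$ and $z_q$. Taking Gram determinants gives
$$\mathcal Z(\tau)=e^{-\mathcal F}\det(1+T_\tau^TT_\tau),\qquad (T_\tau)_{pq}=e^{-\tau(z_p-z_q)/2}\,T_{pq}. \tag{D.1}$$

### D.1 An exact formula for $T$

Let $e_l$ be the image under $\iota^T$ of the normalized eigenvector $l$ of $H$. We claim that
$$T_{pq}=-\frac{e_q^T\,\Phi_-(z_q)^{-1}\Phi_+(z_p)\,e_p}{z_p-z_q}. \tag{D.2}$$
Let $\psi$ be the eigenvector $q$ plus the combination of empty levels with coefficients (D.2). We must show that $\psi\in\mathrm{ran}\,P'$.

The matrix $\Phi_-^T=J\Phi_+^T$ is rational, with residue $-e_pe_p^T\Phi_+(z_p)^T$ at $z_p$. Comparing residues gives
$$\iota^T(z-H)^{-1}\psi=\frac{\Phi_-(z)^T\Phi_-(z_q)^{-T}e_q}{z-z_q}.$$
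By the resolvent identity, $V\iota^T(z-H')^{-1}\psi$ is $J^{-1}$ times this vector. Since $J^{-1}\Phi_-^T=\Phi_+^T$, it has no pole to the right of $\mathcal C$. Thus $\iota^TP'_e\psi=0$ for every $e>E_F$.

If $P'_e\psi$ were non-zero, it would also be an eigenvector of $H$, belonging to a level $p$ with $e_p=0$. Then $T_{pq}=0$, so it would be orthogonal to $\psi$, which is impossible. This proves (D.2).

### D.2 Asymptotics

Since $\mathcal Z(0)=1$, the Hilbert–Schmidt norm of $T$ is at most $e^{\mathcal F/2}$, which is polynomial in $\Lambda$. Levels at a fixed distance from $E_F$ thus give an exponentially small contribution to $T_\tau$.

The remaining levels are at $s_p=p-\frac12-\alpha_C$ and $s_q=\frac12-q-\alpha_C$, with $p,q\ge1$. For them $e_l=\sqrt{2/\Lambda}\;\Xi c_l$, where $c_l=(\sin a,\cos a)^T$ is evaluated at $s_l$. Using $\Xi^TB=(1,0)$ and the local form of $\Phi_\pm$, we find
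$$T_{pq}=-\frac{2\sin k_q\;\Lambda^{-(\beta(k_p)-\beta(k_q))/2}}{\Lambda(z_p-z_q)}\;c_q^TU_-(s_q)^{-1}\Lambda^{-\sigma_3/4}\big[\mathcal N(z_q)^{-1}\mathcal N(z_p)\big]_2\Lambda^{\sigma_3/4}U_+(s_p)X_\eta c_p .$$
Apart from the factor $\Lambda^{-(\beta(k_p)-\beta(k_q))/2}$, this has a logarithm-free expansion in $\Lambda^{-1/2}$. Its coefficients and remainders are polynomially bounded in $p$ and $q$. The leading term, with all phases frozen at $k_F$, is
$$T^0_{pq}=-\frac{c_q^TU_-(s_q)^{-1}U_+(s_p)X_\eta c_p}{\pi(s_p-s_q)} .$$
It depends only on $x$ and the $\alpha_\Omega$. Indeed, $X_\eta c=(\sin\pi(u_A-\beta),\cos\pi u_A)^T$ and $c^TO^{-1}=(e^{i\pi(u_A-\beta)},e^{-i\pi(u_A-\beta)})$.

The excluded factor combines with the time evolution in (D.1). The total exponent is $-\frac12$ times
$$\tau(z_p-z_q)+\big(\beta(k_p)-\beta(k_q)\big)\log\Lambda=\Big(\bar\tau+\xi\frac{\log\Lambda}\Lambda\Big)(s_p-s_q)+\cdots$$
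The omitted terms are polynomials in $s_p,s_q$ multiplied by $\Lambda^{-j}$ or by $\Lambda^{-j-1}\log\Lambda$, with $j\ge1$.

For large $\Lambda$, the left side exceeds a fixed positive multiple of $s_p-s_q$. The Taylor expansion of $T_\tau$ therefore holds in Hilbert–Schmidt norm. The map $T\mapsto\log\det(1+T^TT)$ is real analytic in this norm. We obtain the expansion of Theorem 2 and formula (7), with
$$\mathcal D(\bar\tau)=-\log\det\big(1+(T^0_{\bar\tau})^TT^0_{\bar\tau}\big),\qquad (T^0_{\bar\tau})_{pq}=e^{-\bar\tau(s_p-s_q)/2}\,T^0_{pq}.$$

It remains to show that $\mathcal D$ is not a polynomial. It tends to zero as $\bar\tau\to\infty$, so it suffices to prove that $T^0\ne0$.

Suppose that $T^0=0$. Fix $q$, and consider the row vector $\chi(s)=c_q^TU_-(s_q)^{-1}U_-(s)$. We have $U_-=U_+\mathcal J$, and the residue of $\mathcal J$ at $s_p$ is proportional to $X_\eta c_pc_p^T$. The residue of $\chi$ at $s_p$ is thus proportional to $T^0_{pq}$, so $\chi$ is entire.

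By Lemma 2, $\chi$ grows more slowly than $|s|^{1/2}$. It is therefore constant, equal to $c_q^T\ne0$. But the two exponents $\beta/2\pm1/4$ are non-zero, so property 2 forces $\chi$ either to be unbounded or to tend to zero as $s\to-\infty$. This contradiction completes the proof. ∎

## References

[1] J. Cardy and I. Peschel, *Finite-size dependence of the free energy in two-dimensional critical systems*, Nucl. Phys. B **300** (1988) 377.

[2] J. Dubail and J.-M. Stéphan, *Universal behavior of a bipartite fidelity at quantum criticality*, J. Stat. Mech. (2011) L03002.

[3] J.-M. Stéphan and J. Dubail, *Logarithmic corrections to the free energy from sharp corners with angle $2\pi$*, arXiv:1303.3633.

[4] J.-M. Stéphan, *Emptiness formation probability, Toeplitz determinants, and conformal field theory*, arXiv:1303.5499.

[5] G. Parez, A. Morin-Duchesne and P. Ruelle, *Bipartite fidelity of critical dense polymers*, arXiv:1902.02246.

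[6] A. Morin-Duchesne, G. Parez and J. Liénardy, *Bipartite fidelity for models with periodic boundary conditions*, arXiv:2008.08952.

[7] C. Hagendorf and G. Parez, *On the logarithmic bipartite fidelity of the open XXZ spin chain at $\Delta=-1/2$*, arXiv:2111.15223.

[8] T. Ameen, K. Kytölä, S. C. Park and D. Radnell, *Slit-strip Ising boundary conformal field theory 1: Discrete and continuous function spaces*, arXiv:2009.13624.

[9] N. d'Ambrumenil and B. Muzykantskii, *Fermi gas response to time-dependent perturbations*, arXiv:cond-mat/0405475.

[10] H. Widom, *Asymptotic behavior of block Toeplitz matrices and determinants*, Adv. Math. **13** (1974) 284.

[11] M. Cafasso, P. Gavrylenko and O. Lisovyy, *Tau functions as Widom constants*, arXiv:1712.08546.

[12] P. Deift, T. Kriecherbauer, K. T-R McLaughlin, S. Venakides and X. Zhou, *Strong asymptotics of orthogonal polynomials with respect to exponential weights*, Comm. Pure Appl. Math. **52** (1999) 1491.

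[13] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, *Riemann–Hilbert approach to a generalized sine kernel and applications*, arXiv:0805.4586.

[14] E. P. Wigner, *Lower limit for the energy derivative of the scattering phase shift*, Phys. Rev. **98** (1955) 145.

[15] J.-M. Stéphan and J. Dubail, *Local quantum quenches in critical one-dimensional systems: entanglement, the Loschmidt echo, and light-cone effects*, J. Stat. Mech. (2011) P08019.

[16] A. Erdélyi, *Asymptotic Expansions*, Dover (1956), Chapter II.

[17] A. N. Varchenko, *The Euler beta-function, the Vandermonde determinant, Legendre's equation, and critical values of linear functions on a configuration of hyperplanes I*, Math. USSR Izv. **35** (1990) 543.

[18] K. Clancey and I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators*, Birkhäuser (1981).
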